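\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts}
\usepackage[margin=1in]{geometry}

\def\f{\frac}
\def\rmd{\mathrm{d}}
\def\R{\mathcal{R}}
\def\E{\mathcal{E}}
\def\G{\mathcal{G}}
\def\Hm{\mathcal{H}}
\def\B{\mathcal{B}}
\def\T{\mathcal{T}}
\def\odd{{\rm odd}}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\title{\bf Measuring the Total Energy of an Isolated System\\ with Four Test Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Arnowitt-Deser-Misner (ADM) energy of a non-stationary system can be measured without surrounding it by test particles. It is given by the time integral of the radial tidal field at two antipodal, freely falling stations. Four particles suffice whenever the leading curvature has a direction dependent limit at spatial infinity; otherwise one averages the same reading over distance. The two stations also measure the linear momentum and, under parity conditions, the angular momentum and center of mass. The protocol is minimal: every finite array at rest that does not contain it records nothing, at leading order, in some space-time of positive energy.

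\medskip\noindent
\emph{Keywords:} ADM charges, Spatial infinity, Tidal forces, Gravitational shielding
\end{abstract}

\section{Introduction}
\label{s1}

The total energy of an isolated system in general relativity is defined by an integral over a sphere at infinity \cite{adm}. Ashtekar and Speziale \cite{as} gave this integral an operational meaning. They release two concentric shells of test particles far from the source and average the radial tidal acceleration over all angles. The limit for large shells is $E_{\rm ADM}$. They also argued that, outside the stationary case, no experiment can dispense with a complete sphere of particles. The evidence on this point runs in both directions:

\smallskip
(i) If the exterior field is stationary, one observer is enough. Flanagan, Nichols, Stein and Vines \cite{fn,fnsv} extract the 4-momentum and angular momentum from the Riemann tensor and its gradient at a single event. This works because the leading field is then that of a boosted Kerr solution. In general the leading field contains free functions of the angles.

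\smallskip
(ii) Carlotto and Schoen \cite{cs} constructed vacuum data of positive energy that are flat outside a narrow cone. Such data exist even with $1/r$ fall-off \cite{acr,mt}. Particles in the flat region feel nothing, and this is the basis of the argument in \cite{as}. However, a particle at distance $R$ is protected only until light from the cone can reach it, which takes a time of at most about $R$. The argument therefore leaves longer experiments open.

\smallskip
(iii) There are signs that curves can carry information about the total 4-momentum. Penrose, Sorkin and Woolgar \cite{psw} relate the time delay of distant, complete null geodesics to a null component of it; see also Ashtekar and Penrose \cite{ap}. In scattering theory, the total 4-momentum fixes the jump of the logarithmic deviation of geodesics across spatial infinity \cite{cgw,bc,cr}. These results assume an asymptotic expansion of the metric, and they compare past with future null infinity.

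\smallskip
We will show that the integration over angles can be traded for an integration over time. Place two pairs of particles at distance $R$ on opposite sides of the system. Give each pair a small radial separation $\ell$, and let it fall freely from $t=-\theta R$ to $t=\theta R$, where $\theta<1$. If $v_+$ and $v_-$ are the speeds at which the two pairs are then separating,
\begin{equation}\label{headline}
E_{\rm ADM}\,=\,\lim_{\theta\to1}\,\lim_{R\to\infty}\ \f{R^2}{8G}\ \f{v_++v_-}{\ell}\,.
\end{equation}
The axis is arbitrary. No stationarity, symmetry or smallness is assumed. Eq.~(\ref{headline}) holds as it stands if $r^3$ times the curvature has a limit along each ray of the initial slice, as in the frameworks of Ashtekar and Hansen \cite{ah} and of Beig and Schmidt \cite{bs}. If that quantity is only bounded, as in \cite{as}, it holds after an average over $\ln R$.

In section \ref{s2} we derive (\ref{headline}) as a special case of one formula for all ten Poincar\'e charges, with an error bound. When a Beig-Schmidt expansion exists, the 4-momentum part of this formula is a close relative of the results in (iii). Our derivation needs no expansion and no information about null infinity, and it uses massive particles over finite times. Its ingredients are classical: the expression of charges as curvature fluxes \cite{ah,am,pen,herz,at}, Penrose's lowering of spin \cite{pr}, and the mean value property of the wave equation \cite{asg}.

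In section \ref{s3} we prove a converse. A finite array of stations at rest determines the energy from its leading order records if and only if it contains an antipodal pair that observes throughout $-R<t<R$. So the obstruction identified in \cite{as} persists for every window $|t|<\theta R$ with fixed $\theta<1$, and disappears at $\theta=1$. In section \ref{s4} we summarize and state what remains open.

We use signature $-,+,+,+$ and set $c=1$. Indices $a,b,\ldots$ label Cartesian components and are moved with the flat metric $\eta_{ab}$; $i,j,\ldots$ are spatial. The sign of the curvature is such that geodesic deviation reads $\ddot X_i=-R_{0i0j}X^j$. We write $\Box=\eta^{ab}\partial_a\partial_b$, $x^2=x^ax_a$, $r=|\vec x|$ and $\omega=\vec x/r$, and $\rmd\omega$ is the area element of the unit sphere. The notation $f=O_k(r^{-p})$ means $|\partial^nf|\le Cr^{-p-n}$ for $n\le k$.

\section{The ADM Charges}
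\label{s2}

We first fix the asymptotic conditions. We then convert each charge from an integral over a sphere into integrals along two world-lines, and finally translate the result into a measurement.

\subsection{Preliminaries}
\label{s2.1}

Let $g_{ab}=\eta_{ab}+h_{ab}$ solve Einstein's equation in a chart $x^a=(t,\vec x)$. Assume that for every $\theta<1$ the chart contains a region $\B_\theta=\{|t|\le\theta r,\ r\ge r_\theta\}$. Denote the slice $t=0$ by $\Sigma$. Fix $\f12<\alpha\le1$ and $0<\epsilon\le2\alpha-1$. Our standing assumption is

\smallskip\noindent
{\bf (A)}\ \ $h_{ab}=O_4(r^{-\alpha})$ and $T_{ab}=O_2(r^{-3-\epsilon})$ on each $\B_\theta$, and $R_{abcd}=O(r^{-3})$ on $\Sigma$.
\smallskip

\noindent
Constants may depend on $\theta$, so nothing is assumed at null infinity. The condition on $\Sigma$ follows from the Gauss-Codazzi equations and the fall-off used in \cite{as}, namely $q_{ij}-\delta_{ij}=O_2(r^{-1})$, $k_{ij}=O_1(r^{-2})$ and $T_{ab}=O(r^{-4})$. Suppose that the data are vacuum outside a compact set and that this fall-off holds for sufficiently many derivatives. Then the boost theorem \cite{com} states that the development contains every $\B_\theta$ and that, in harmonic coordinates, $h_{ab}=O_4(r^{-\alpha})$ there for each $\alpha<1$. So (A) is automatic in that case. For matter that extends to infinity it is an assumption on the evolution.

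Angular momentum and center of mass require parity conditions \cite{rt,bom}. For any component $f$, set $f^\odd(x)=\f12[f(x)-f(-x)]$, where all four coordinates are reflected. When it is needed we will also assume

\smallskip\noindent
{\bf (B)}\ \ $h^\odd_{ab}=O_4(r^{-1-\alpha})$ and $T^\odd_{ab}=O_2(r^{-4-\epsilon})$ on each $\B_\theta$, and $R^\odd_{abcd}=O(r^{-4})$ on $\Sigma$.
\smallskip

Let $W_{abcd}[h]$ and $\G_{ab}[h]$ be the linearized Riemann and Einstein tensors, and let $\xi^c=a^c+\beta^{cd}x_d$ be a Killing field of $\eta_{ab}$. The ADM surface integral $H_\xi(r)$ is linear in $h_{ab}$ \cite{adm,rt,bom,ad}. For any $h_{ab}$ that is smooth throughout the ball of radius $r$ in $\Sigma$, it satisfies
\begin{equation}\label{charge}
H_\xi(r)=-\f1{8\pi G}\int_{|\vec x|\le r}\G_{0d}[h]\,\xi^d\,\rmd^3x .
\end{equation}
The charge is $H_\xi=\lim_{r\to\infty}H_\xi(r)$. For a translation it equals $P_ca^c$, with $P_0=-E_{\rm ADM}$. Rotations give the angular momentum $\vec J$, and the boost $x^i\partial_t+t\partial_i$ gives $-K_i$, where $\vec K$ is the center of mass moment.

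By linearity it is enough to treat two cases:
\begin{itemize}
\item $\xi$ is a translation. We assume (A) and set $p=0$, $\bar h=h$.
\item $\xi$ is a Lorentz generator. We assume (A) and (B) and set $p=1$, $\bar h=h^\odd$.
\end{itemize}
In the second case the even part of $h$ makes the integrand of (\ref{charge}) odd, so it does not contribute. Thus $H_\xi(r)$ can always be computed from $\bar h$. From now on $W$ and $\G$ refer to $\bar h$ unless an argument is shown. The nonlinear terms in the curvature are $O_2(r^{-2-2\alpha})$, and under (B) their odd part is $O_2(r^{-3-2\alpha})$. Hence
\begin{equation}\label{decay}
\G_{ab}=O_2(r^{-3-p-\epsilon})\ \ \hbox{on }\B_\theta,\qquad W_{abcd}=O(r^{-3-p})\ \ \hbox{on }\Sigma .
\end{equation}
In particular $H_\xi(r)=H_\xi+O(r^{-\epsilon})$.

Given a unit vector $\vec e$, the \emph{station} at $R\vec e$ is the geodesic that crosses $\Sigma$ orthogonally at that point, with proper time $s=0$ there. It carries a parallel propagated frame, obtained at $s=0$ by orthonormalizing its 4-velocity and $\partial_1,\partial_2,\partial_3$. Its \emph{record} $\R_{abcd}(s;R\vec e)$ is the full Riemann tensor of $g_{ab}$ in that frame.

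\subsection{Recasting the Charges as Integrals along World-lines}
\label{s2.2}

The argument has four steps. In the first, we write the charge as the angular average of a scalar. Define
\begin{equation}\label{Y}
Y^{cd}=\xi^cx^d-x^c\xi^d-\tfrac12x^2\beta^{cd},\qquad
\Phi=\tfrac12\,W_{0bcd}\,x^b\,Y^{cd}.
\end{equation}
For $\xi=\partial_t$ this is $\Phi=W_{0i0j}x^ix^j$, which is $r^2$ times the radial tidal field. Direct differentiation gives
\begin{equation}\label{dY}
\partial^aY^{cd}=Z^{acd}+\xi^c\eta^{ad}-\eta^{ac}\xi^d,\qquad \Box Y^{cd}=0,
\end{equation}
where $Z^{acd}=-(x^a\beta^{cd}+x^c\beta^{da}+x^d\beta^{ac})$ is totally antisymmetric. With $W_{ac}=\eta^{bd}W_{abcd}$, let
\[
\Pi_{abcd}=W_{abcd}-2\eta_{a[c}W_{d]b}+2\eta_{b[c}W_{d]a}+W^e{}_e\,\eta_{a[c}\eta_{d]b}.
\]
This tensor has the symmetries of a curvature tensor and obeys $\partial^a\Pi_{abcd}=0$ and $\eta^{ac}\Pi_{abcd}=-\G_{bd}$. By (\ref{dY}) and the cyclic identity, $\partial^a(\f12\Pi_{abcd}Y^{cd})=\G_{bd}\xi^d$. Set $b=0$, integrate over a ball and compare with (\ref{charge}):
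\[
8\pi G\,H_\xi(r)=\oint\tfrac12\,\Pi_{0jcd}\,\omega^j\,Y^{cd}\,r^2\rmd\omega .
\]
Both sides depend only on $\bar h$ near the sphere. The identity therefore holds whatever the interior is, since we may cut $\bar h$ off inside. Now $\Pi-W$ is linear in $\G$ and $Y=O(r^{1+p})$. So (\ref{decay}) shows that the function $F(r,\omega):=r\,\Phi(0,r\omega)$ satisfies
\begin{equation}\label{sphere}
\f1{8\pi G}\oint F(r,\omega)\,\rmd\omega=H_\xi+O(r^{-\epsilon}),\qquad B:=\sup_{r\ge r_\circ}|F|<\infty ,
\end{equation}
for a fixed large $r_\circ$. For $\xi=\partial_t$ this is the formula on which the experiment of \cite{as} rests.

\medskip
In the second step, we show that $\Phi$ solves the flat wave equation up to a small source. Write $\Phi=\mathcal F_{0b}x^b$ with $\mathcal F_{ab}=\f12W_{abcd}Y^{cd}$. Then $\Box\Phi=2\partial^b\mathcal F_{0b}+x^b\Box\mathcal F_{0b}$, where
\begin{align*}
2\partial^b\mathcal F_{ab}&=(\partial^bW_{abcd})\,Y^{cd}+W_{abcd}\,\partial^bY^{cd},\\
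2\Box\mathcal F_{ab}&=(\Box W_{abcd})\,Y^{cd}+2\,\partial_eW_{abcd}\,\partial^eY^{cd}.
\end{align*}
Insert (\ref{dY}). The terms containing $Z$ vanish, by the cyclic identity in the first line and by the Bianchi identity in the second. Every other term contains a trace of $W$, a divergence of $W$, or $\Box W$. By the Bianchi identity these are linear in $\G$, $\partial\G$ and $\partial^2\G$ respectively. Hence (\ref{decay}) gives
\begin{equation}\label{wave}
\Box\Phi=O(r^{-3-\epsilon})\quad\hbox{on each }\B_\theta .
\end{equation}

\medskip
In the third step, we integrate $\Phi$ along the line $\vec x=R\vec e$. On the diamond $|t|+|\vec x-R\vec e|\le\theta R$ we have $r\ge(1-\theta)R+|t|$. Since also $|t|\le\theta R$, it follows that $|t|\le\theta r$. So the diamond lies in $\B_\theta$ for large $R$. Let $M_t$ denote the mean over the sphere in $\Sigma$ with center $R\vec e$ and radius $|t|$. For $|t|\le\theta R$, Kirchhoff's formula reads
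\begin{equation}\label{kirch}
\Phi(t,R\vec e)=\partial_t\big(t\,M_t\Phi\big)+t\,M_t(\partial_t\Phi)+w(t),\qquad |w(t)|\le\tfrac12t^2\sup|\Box\Phi| ,
\end{equation}
with the supremum taken over the diamond. The second term is odd in $t$. Using (\ref{wave}) we therefore get
\begin{equation}\label{mean}
\int_{-\theta R}^{\theta R}\Phi(t,R\vec e)\,\rmd t=2\theta R\,M_{\theta R}\Phi+O(R^{-\epsilon}).
\end{equation}

The sphere on the right is centered on the station, not on the source. As $\theta\to1$ it approaches the source, from which it then subtends a hemisphere. To exploit this, set $\mu=\omega\cdot\vec e$ and $\delta=\sqrt{1-\theta^2}$. A ray with $\mu>\delta$ meets the sphere at the two radii $\lambda_\pm R$, where
\[
\lambda_\pm=|\mu|\pm\sqrt{\mu^2-\delta^2}\ \in\ [1-\theta,\,1+\theta].
\]
At both points the normal of the sphere makes an angle with the ray whose cosine has modulus $\sqrt{\mu^2-\delta^2}/\theta$. The area element is thus $\theta r^2\rmd\omega/\sqrt{\mu^2-\delta^2}$, and
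\begin{equation}\label{cap}
2\theta R\,M_{\theta R}\Phi=\f1{2\pi}\int_{\mu>\delta}\ \sum_\pm\f{\lambda_\pm}{\sqrt{\mu^2-\delta^2}}\ F(\lambda_\pm R,\omega)\,\rmd\omega .
\end{equation}
The line $\vec x=-R\vec e$ gives the same integral over $\mu<-\delta$. The two weights add up to $2\mathcal K_\theta$, where $\mathcal K_\theta=|\mu|/\sqrt{\mu^2-\delta^2}$ for $|\mu|>\delta$ and $\mathcal K_\theta=0$ otherwise. Elementary integration gives
\begin{equation}\label{kernel}
\oint\mathcal K_\theta\,\rmd\omega=4\pi\theta,\qquad
\oint|\mathcal K_\theta-1|\,\rmd\omega=4\pi(2\delta+\theta-1)\le8\pi\delta .
\end{equation}
So as $\theta\to1$ the two lines together weight all directions \emph{uniformly}.

\medskip
In the fourth step, we replace $W$ on the coordinate lines by the actual records. After rescaling the coordinates by $R$, the metric is $\eta+\gamma$ with $\gamma(x)=h(Rx)$, and the station is at unit distance. Let $\|\cdot\|$ be the $C^3$ norm on a fixed small neighborhood of the segment $\{(\tau,\vec e):|\tau|\le\theta\}$, so that $\|\gamma\|=O(R^{-\alpha})$. Write the record in this metric as $W[\gamma](\tau,\vec e)+N[\gamma](\tau)$. For small $\gamma$ and $\gamma'$ we claim that
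\begin{equation}\label{N}
|N[\gamma]-N[\gamma']|\le C\,(\|\gamma\|+\|\gamma'\|)\,\|\gamma-\gamma'\| .
\end{equation}

To see this, let $z[\gamma]$ denote the position and frame of the station at time $\tau$. Gronwall's inequality for the geodesic and transport equations gives $|z[\gamma]-z[\gamma']|\le C\|\gamma-\gamma'\|$. Let $\varrho[\gamma](z)$ be the Riemann tensor of $\eta+\gamma$ evaluated on $z$. Then $\varrho[0]=0$ and $\|\varrho[\gamma]-\varrho[\gamma']\|_{C^1}\le C\|\gamma-\gamma'\|$. Split
\[
N[\gamma]=\big\{\varrho[\gamma](z[0])-W[\gamma]\big\}+\big\{\varrho[\gamma](z[\gamma])-\varrho[\gamma](z[0])\big\}.
\]
The first bracket is a smooth function of $\gamma,\partial\gamma,\partial^2\gamma$ that vanishes to second order, so it obeys (\ref{N}). The difference of the second brackets for $\gamma$ and $\gamma'$ is
\[
(\varrho[\gamma]-\varrho[\gamma'])\Big|^{z[\gamma]}_{z[0]}\ +\ \varrho[\gamma']\Big|^{z[\gamma]}_{z[\gamma']},
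\]
and both terms obey the bound. This proves (\ref{N}).

Take first $\gamma'=0$. Under (B), take also $\gamma'(x)=\gamma(-x)$. The record in this reflected metric is that of the antipodal station with time reversed. Undoing the rescaling, we find for $|s|\le\theta R$, respectively,
\begin{align}
\R(s;R\vec e)&=W[h](s,R\vec e)+O(R^{-2-2\alpha}),\label{rec0}\\
\R(s;R\vec e)-\R(-s;-R\vec e)&=2\,W[h^\odd](s,R\vec e)+O(R^{-3-2\alpha}).\label{rec1}
\end{align}

We can now define the measured quantity:
\begin{equation}\label{reading}
\Hm_\xi(R,\theta)=\f1{16G}\sum_\pm\int_{-\theta R}^{\theta R}\R_{0bcd}(s;\pm R\vec e)\ \big[x^bY^{cd}\big]_{x=(s,\pm R\vec e)}\ \rmd s .
\end{equation}
The weight $x^bY^{cd}$ is a homogeneous polynomial of degree $2+p$. If $p=0$, apply (\ref{rec0}) to each station. If $p=1$, the weight is odd and $\Phi$ is even; substitute $s\to-s$ at the second station and apply (\ref{rec1}). In both cases $8G\,\Hm_\xi$ equals the sum of the integrals of $\Phi$ along the two lines, up to $O(R^{1-2\alpha})$. By (\ref{mean}) and (\ref{cap}),
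\begin{equation}\label{master}
\Hm_\xi(R,\theta)=\f1{16\pi G}\int_{|\mu|>\delta}\ \sum_\pm\f{\lambda_\pm}{\sqrt{\mu^2-\delta^2}}\ F(\lambda_\pm R,\omega)\,\rmd\omega+O(R^{-\epsilon}).
\end{equation}

It remains to deal with the fact that different directions are sampled at different radii. For $\Lambda>1$ let
\[
\langle f\rangle=\f1{\ln\Lambda}\int_R^{\Lambda R}f(R')\,\f{\rmd R'}{R'} .
\]
Replacing $F(\lambda_\pm R',\omega)$ by $F(R',\omega)$ only shifts the ends of this integral. It changes the average by at most $2B|\ln\lambda_\pm|/\ln\Lambda$, and $|\ln\lambda_\pm|\le|\ln(1-\theta)|$. After this replacement the averaged right side of (\ref{master}) is $(8\pi G)^{-1}\oint\mathcal K_\theta\langle F\rangle\,\rmd\omega$. Eqs.~(\ref{kernel}) and (\ref{sphere}) then give part (a) of the following statement.

\medskip\noindent
{\bf Result 1.} \emph{Let $\xi$ be a translation and assume {\rm (A)}, or let $\xi$ be a Lorentz generator and assume {\rm (A)} and {\rm (B)}. Let $\vec e$ be any unit vector.}

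\emph{{\rm (a)} For each $\theta\in(0,1)$ there is a constant $C_\theta$ such that, for all large $R$ and all $\Lambda>1$,}
\begin{equation}\label{bound}
\big|\langle\Hm_\xi\rangle-H_\xi\big|\ \le\ \f BG\Big(\sqrt{1-\theta^2}+\f{|\ln(1-\theta)|}{\ln\Lambda}\Big)+C_\theta R^{-\epsilon}.
\end{equation}
\emph{In particular, with $\Lambda=R/r_\circ$, one has $H_\xi=\lim_{\theta\to1}\lim_{R\to\infty}\langle\Hm_\xi\rangle$, where the inner limit may be read as either $\limsup$ or $\liminf$.}

\emph{{\rm (b)} If $\Hm_\xi(R,\theta)$ converges as $R\to\infty$ for each $\theta$, no average is needed:}
\[
H_\xi=\lim_{\theta\to1}\,\lim_{R\to\infty}\Hm_\xi(R,\theta).
\]
\emph{This is the case whenever $F(r,\omega)$ has a limit along each ray.}

\emph{{\rm (c)} If {\rm (B)} holds and $\xi$ is a translation, the two stations contribute equally to {\rm (\ref{reading})} up to $O(R^{-\epsilon})$. One station then measures the 4-momentum.}
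\medskip

For (b), let $R\to\infty$ and then $\Lambda\to\infty$ in (\ref{bound}). The last sentence of (b) follows from (\ref{master}) by dominated convergence. For (c), the left side of (\ref{rec1}) is $O(R^{-3-\alpha})$, the weight is even, and $\epsilon\le\alpha$.

\subsection{The Thought Experiment}
\label{s2.3}

Choose $\vec e$ along the third axis. Write $\R^\pm_{abcd}(s)$ for the two records and $\E_\pm=\R^\pm_{0303}$ for the radial tidal fields. Let $\Lim$ stand for the limiting procedure of Result 1, with the average included if it is needed. Evaluating (\ref{Y}) on the axis gives
\begin{align}
E_{\rm ADM}&=-\Lim\ \f{R^2}{8G}\int(\E_++\E_-)\,\rmd s, \label{Eline}\\
P_3&=-\Lim\ \f{R}{8G}\int s\,(\E_+-\E_-)\,\rmd s, \label{Pline}\\
K_3&=-\Lim\ \f{R}{16G}\int(R^2-s^2)\,(\E_+-\E_-)\,\rmd s, \label{Kline}\\
J_3&=\Lim\ \f{R}{16G}\int(R^2-s^2)\,(\R^+_{0312}-\R^-_{0312})\,\rmd s, \label{Jline}
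\end{align}
where all integrals run over $|s|\le\theta R$. The other six charges follow from (\ref{reading}) at the same two stations, using further components of the curvature.

The first two integrals require no continuous monitoring. Let each station be a test particle. At $s=-\theta R$ release a companion beside it, at relative rest and at an infinitesimal radial distance $\ell$. Their separation obeys $\ddot X_i=-\R_{0i0j}X^j$ with $\R=O(R^{-2-\alpha})$. Hence $X$ changes by $O(\ell R^{-\alpha})$ and $\dot X=O(\ell R^{-1-\alpha})$, so that
\[
\f{\rmd^2|X|}{\rmd s^2}=-\ell\,\E_\pm+O(\ell R^{-2-2\alpha}).
\]
At $s=\theta R$, measure the speed of separation $v_\pm$ and the gain in distance $\Delta_\pm$. Integrating once and twice, and omitting errors that contribute $O(R^{1-2\alpha})$ below, we get
\[
v_\pm=-\ell\int\E_\pm\,\rmd s,\qquad \Delta_\pm=\theta R\,v_\pm+\ell\int s\,\E_\pm\,\rmd s .
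\]
Eqs.~(\ref{Eline}) and (\ref{Pline}) become
\begin{equation}\label{four}
E_{\rm ADM}=\Lim\ \f{R^2\,(v_++v_-)}{8G\ell},\qquad
P_3=\Lim\ \f{R\,\big[\theta R\,(v_+-v_-)-(\Delta_+-\Delta_-)\big]}{8G\ell}.
\end{equation}
This proves (\ref{headline}). Four particles, examined once at the end of their fall, give the energy and the momentum along their axis. Under (B), two particles do so. When the average over $\ln R$ is needed, one places such pairs along two opposite half-lines; no other direction is probed.

\bigskip
\emph{Remarks}:

1. The normalizations can be checked on known fields. A mass $M$ moving along the axis with speed $V$ and Lorentz factor $\Gamma$ has $\E_\pm=-2GM\,\Gamma^{-3}(R\mp Vs)^{-3}$ at leading order. Since
\[
\int_{-1}^1\f{\rmd\tau}{(1\mp V\tau)^3}=2\Gamma^4,\qquad \int_{-1}^1\f{\tau\,\rmd\tau}{(1\mp V\tau)^3}=\pm2V\Gamma^4,
\]
we recover $E_{\rm ADM}=\Gamma M$ and $P_3=\Gamma MV$. On the axis of a Kerr solution $\R^\pm_{0312}=\pm6GJ/R^4$ at leading order, and (\ref{Jline}) returns $J$.

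2. For the 4-momentum the stations need not be placed accurately. Eq.~(\ref{rec0}) holds for any world-line within $O(R^{1-\alpha})$ of the coordinate line whose frame is within $O(R^{-\alpha})$ of the coordinate frame. For example, the particles may be dropped from coordinate rest at $t=-\theta R$. The Lorentz charges are more demanding, because they rely on the cancellation in (\ref{rec1}).

3. Condition (A) admits the cone-supported vacuum data with $1/r$ fall-off of \cite{mt}. There is no conflict with shielding. The two diamonds reach two complementary open hemispheres of directions as $\theta\to1$, so at least one station leaves the flat region during the experiment. Result 1 shows that what the stations then register is exactly the total energy, wherever the cone points.

\section{Minimal Arrays}
\label{s3}

One might hope to shorten the observation by using more stations, or to replace the antipodal pair by some other arrangement. We now show that neither is possible, even if each station records the entire Riemann tensor.

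\subsection{Preliminaries}
\label{s3.1}

An \emph{array} is a finite set of distinct unit vectors $\vec e_n$ together with numbers $\theta_n\in(0,1]$. The station at $R\vec e_n$ observes during $|s|<\theta_nR$. Its \emph{leading record} is
\begin{equation}\label{leading}
\T^{\,n}_{abcd}(\tau)=\lim_{R\to\infty}R^3\,\R_{abcd}(\tau R;R\vec e_n),\qquad|\tau|<\theta_n .
\end{equation}
In this section we consider space-times that satisfy (A) and for which these limits exist, locally uniformly in $\tau$.

Call the array \emph{complete} if it has two stations with $\vec e_n=-\vec e_{n'}$ and $\theta_n=\theta_{n'}=1$. By Result 1(b), the leading records of a complete array determine $P_a$.

Suppose now that the array is not complete. Associate with station $n$ the open cap $\omega\cdot\vec e_n>\sqrt{1-\theta_n^2}$. Group the stations into pairwise non-parallel axes $\vec a_A$, each carrying one or two stations, and set $\mu_A=\omega\cdot\vec a_A$. For each axis there is then a non-empty open interval $I_A\subset(-1,1)$ such that the band $\mu_A\in I_A$ misses the caps of the stations \emph{on that axis}. The caps of all the stations together may well cover the sphere.

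\subsection{Constructing a Space-time Hidden from the Array}
\label{s3.2}

We proceed in three steps. In the first, we find a smooth real function $\sigma$ on the sphere, with mean value 1, that has the following property:

\smallskip\noindent
$(*)$\ \ for every $A$, the azimuthal Fourier modes of $\sigma$ about $\vec a_A$ with $|m|\le4$ are supported in the band $\mu_A\in I_A$.
\smallskip

Let $Y^A_{lm}$ be orthonormal spherical harmonics adapted to $\vec a_A$. For $l\ge4$, consider the Gram matrix of the functions $Y^A_{lm}$ with all $A$ and $|m|\le4$. Its size is independent of $l$, and its diagonal blocks are identity matrices. Any other entry has the modulus of a Wigner function $d^{\,l}_{mm'}(\vartheta)$, where $\vartheta\in(0,\pi)$ is the angle between two axes. Up to a factor bounded in $l$, this is the Jacobi polynomial $P^{(|m-m'|,|m+m'|)}_{l-\max(|m|,|m'|)}(\cos\vartheta)$. By Darboux's formula \cite[Theorem 8.21.8]{sz} it is $O(l^{-1/2})$. So there is an $L\ge4$ such that the Gram matrix has an inverse of norm at most 2 for all $l>L$.

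The Legendre polynomials $P_0,\ldots,P_L$ are linearly independent on $I_A$. We can therefore choose real functions $f_A\in C_c^\infty(I_A)$ with $\int_{-1}^1f_AP_l\,\rmd\mu=2\delta_{l0}$ for $0\le l\le L$. Then
\[
f_A(\mu_A)=1+\sum_{l>L}f_{Al}\,Y^A_{l0},
\]
and the coefficients $f_{Al}$ decay faster than any power of $l$. For $l>L$, let $\sigma_l$ be the element of the span of our harmonics of degree $l$ that satisfies
\[
\big(Y^A_{lm},\sigma_l\big)_{L^2}=f_{Al}\,\delta_{m0}\qquad\hbox{for all $A$ and }|m|\le4 .
\]
It is unique, hence real, and $\|\sigma_l\|_{L^2}^2\le2\sum_Af_{Al}^2$. Thus $\sigma=1+\sum_{l>L}\sigma_l$ is smooth and has mean value 1. About the axis $\vec a_A$, its $m=0$ mode is $f_A(\mu_A)$ and its modes with $1\le|m|\le4$ vanish. This gives $(*)$.

\medskip
In the second step, we build regular initial data whose $1/r$ part is
\begin{equation}\label{hhat}
\hat h_{ij}=\f{2\sigma(\omega)}{r}\,\big(2\omega_i\omega_j-\delta_{ij}\big)
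\end{equation}
times a small constant $\kappa>0$. (This is the restriction to $\Sigma$ of the leading term in the Beig-Schmidt form of the metric \cite{bs}.) A short calculation gives
\begin{equation}\label{flux}
\partial_j\hat h_{ij}-\partial_i\hat h_{jj}=4\sigma\,\omega_i/r^2 .
\end{equation}
This vector field is divergence-free for $r>0$ and has flux $16\pi$.

Let $\chi(r)$ be smooth, zero for $r\le1$ and one for $r\ge2$. Put $\tilde q=\delta+\kappa\chi\hat h$ on $\mathbb R^3$. By (\ref{flux}), the term linear in $\kappa$ of its scalar curvature $\tilde S$ has compact support and integral $16\pi\kappa$. The remainder is $O(\kappa^2(1+r)^{-4})$.

Fix $\nu\in(0,1)$. For small $\kappa$ the operator $\mathcal L=-8\tilde\Delta+\tilde S$ is a small perturbation of the flat one. It is therefore invertible on the weighted spaces of functions decaying as $r^{-\nu}$ \cite{bar}. Choose a smooth, radial, compactly supported $b\ge0$, not identically zero, and solve
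\[
\mathcal Lu_0=0,\quad u_0\to1;\qquad\qquad \mathcal Lu_1=b,\quad u_1\to0 .
\]
Then $u_0=1+O(\kappa)$, and $u_1$ is bounded uniformly in $\kappa$. The flat Laplacians of both functions are $O(r^{-3-\nu})$. Hence $u_0=1+A_0/r$ and $u_1=A_1/r$ up to terms that are $O_k(r^{-1-\nu})$ for every $k$. Integrating the two equations over $\mathbb R^3$ gives
\[
32\pi A_0=-16\pi\kappa+O(\kappa^2),\qquad 32\pi A_1=\int b\ \rmd^3x+O(\kappa).
\]
So $\zeta=-A_0/A_1$ is positive and $O(\kappa)$. The function $u=u_0+\zeta u_1$ is positive and has no $1/r$ term.

Take the data $q=u^4\tilde q$, $k_{ij}=0$. The scalar curvature of $q$ is $\zeta\,b\,u^{-5}\ge0$. The constraints therefore hold with matter at rest, of non-negative and compactly supported density. For every $k$,
\begin{equation}\label{data}
q_{ij}=\delta_{ij}+\kappa\hat h_{ij}+O_k(r^{-1-\nu}),\qquad\hbox{and so}\qquad E_{\rm ADM}=\kappa/G>0
\end{equation}
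by (\ref{flux}). The development of the vacuum exterior satisfies (A) by the boost theorem. We take $\epsilon\le\nu$.

\medskip
In the third step, we compute the leading records. Since $k_{ij}=0$ and the exterior is vacuum, the Gauss-Codazzi equations express the Riemann tensor on $\Sigma$ through the curvature of $q$. The Bianchi identity and its contraction express $\partial_tW$ through spatial derivatives of $W$, up to terms in $\partial\G$. Hence (\ref{data}) gives, on $\Sigma$,
\[
W=\kappa\hat W+O_1(r^{-3-\epsilon}),\qquad\partial_tW=\kappa\hat W'+O(r^{-4-\epsilon}).
\]
Here $\hat W$ and $\hat W'$ are homogeneous of degrees $-3$ and $-4$. They are obtained from $\hat h$ by linear differential operators that commute with rotations. Also $\Box W=O(r^{-5-\epsilon})$ by (\ref{decay}). Apply Kirchhoff's formula (\ref{kirch}) to each component of $W$ and use (\ref{rec0}). We find that the limit (\ref{leading}) exists and equals
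\begin{equation}\label{Tn}
\T^{\,n}(\tau)=\kappa\,\big[\partial_\tau(\tau M_\tau\hat W)+\tau M_\tau\hat W'\big],
\end{equation}
where $M_\tau$ is now the mean over the sphere with center $\vec e_n$ and radius $|\tau|$.

For fixed $\tau$, the right side of (\ref{Tn}) is a continuous linear map from smooth functions $\sigma$ to tensors of rank four. It commutes with rotations about $\vec e_n$, so it annihilates all Fourier modes with $|m|>4$. For $|\tau|<\theta_n$, the sphere lies in the open cone over the cap of station $n$, so the map depends only on $\sigma$ in that cap. By $(*)$, the modes with $|m|\le4$ vanish there. Hence $\T^{\,n}=0$ for every station.

\subsection{Consequences for the Thought Experiment}
\label{s3.3}

The construction can also respect parity. If all $\theta_n<1$, we can choose every $I_A$ symmetric about zero and every $f_A$ even. Then $\sigma$ and the data are invariant under $\vec x\to-\vec x$. The data are also time-symmetric. By uniqueness of the evolution in harmonic coordinates, $h^\odd=0$ in the regions $\B_\theta$, so (B) holds. Together with parts (b) and (c) of Result 1, this gives a full classification.

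\medskip\noindent
{\bf Result 2.} \emph{Consider a finite array, and space-times in which its leading records exist.}

\emph{{\rm (a)} Among space-times satisfying {\rm (A)}, the leading records determine $E_{\rm ADM}$ if and only if the array contains two antipodal stations with $\theta_n=1$.}

\emph{{\rm (b)} Among space-times satisfying {\rm (A)} and {\rm (B)}, they determine $E_{\rm ADM}$ if and only if the array contains a station with $\theta_n=1$.}

\emph{In the affirmative cases they determine the whole 4-momentum. In the negative cases there are smooth time-symmetric data on $\mathbb R^3$, with non-negative and compactly supported matter density, such that $E_{\rm ADM}>0$ while all leading records vanish, as they do in Minkowski space.}

\bigskip
\emph{Remarks}:

1. It is not enough for the stations to be in causal contact with every direction. Four stations at the vertices of a regular tetrahedron, with $\theta_n=1$, have caps that cover the sphere, yet they fail. Each cap must be weighted by a function of the angle from its own station, and such weights cannot be patched into a constant without an antipodal pair.

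2. Result 2 concerns exact determination. A dense array can approximate the spherical integral of \cite{as} if a bound on the angular derivatives of the field is known in advance. The space-time of section \ref{s3.2} escapes detection through multipoles with $l>L$, where $L$ depends on the array.

\section{Discussion}
\label{s4}

On a single slice the energy depends on the field in every direction, as the gluing constructions show. But Einstein's equation carries this information to a distant observer. The radial tidal field, multiplied by $r^2$, obeys the scalar wave equation up to small terms. Its time average at a station is therefore its average over a sphere centered on that station. When the sphere grows until it nearly touches the source, this becomes the uniform average over one hemisphere of directions, and an antipodal station supplies the other.

This improves the ADM experiment of \cite{as} in three ways. The two shells of particles are replaced by two pairs, or by pairs along two half-lines if the leading curvature has no radial limit. The same two stations give all the Poincar\'e charges that the boundary conditions define, with the error bound (\ref{bound}). And the finite arrays at rest that can measure the energy are classified. The price is an observation lasting nearly $2R$ in place of an instantaneous one, and Result 2 shows that the window $|s|<R$ cannot be shrunk by any fixed factor.

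There are also limits to what we have shown. We need more differentiability than \cite{as}, because the field must be controlled away from the initial slice. We need the bound $R_{abcd}=O(r^{-3})$ on that slice. It is assumed in \cite{as} too, but it is not guaranteed for the slower fall-off of the original examples of \cite{cs}, and we do not know whether two stations suffice there. Result 2 treats leading order records of stations at rest in a common asymptotic frame. It says nothing about subleading terms or about stations in relative motion.

Finally, we have not improved on the light-front experiment of \cite{as} for the Bondi-Sachs energy. Our argument uses a diamond on which the source in (\ref{wave}) is negligible, and it gives no such control in the radiation zone. Whether the Bondi-Sachs energy at a given retarded time can be obtained from less than a full sphere of detectors remains open.

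\end{document}
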